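\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\allowdisplaybreaks
\newcommand{\mm}{\mathrm}
\newcommand{\ml}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\en}{\mathrm{e}}
\newcommand{\et}{\mathbf{e}^3}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newproof{pf}{Proof}
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Pointwise Rayleigh--Taylor Instability and Sharp Escape Times in Stratified Compressible Viscous Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
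\begin{abstract}
Jiang--Jiang--Jiang proved that two compressible viscous fluids in the slab $\R^2\times(h_-,h_+)$, the heavier one on top, are nonlinearly unstable in $L^2$, with or without surface tension. Their data are specially prepared, and the growing wave that they follow has a height which tends to zero with the size $\delta$ of the data. We prove that the interface reaches a height independent of $\delta$ along \emph{every} linearly unstable direction, however small its growth rate, and without assuming decay, periodicity or positive bulk viscosity. The bound on the escape time is optimal, and linear instability of the direction is also necessary for all nearby data to escape in time $O(\ln(1/\delta))$. For compactly supported directions we determine the escape time up to a bounded error: it is $\Lambda^{-1}(\ln(1/\delta)+p\ln\ln(1/\delta))$, where $\Lambda$ is the largest growth rate and $p$ is an explicit rational number. We also show that the finite-energy data whose solutions stay near the equilibrium form a nowhere dense set. The linearized problem has no spectral gap, and the solution need not remain close to its linear approximation. We use instead an approximate logarithmic convexity of the linearized flow in uniformly local spaces.
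\end{abstract}
\end{frontmatter}

\section{Introduction}

A heavy fluid can rest on a lighter one under gravity, but an exchange of their positions lowers the potential energy. The resulting growth of small disturbances, analysed by Rayleigh \cite{Ra} and Taylor \cite{Ta}, is known as the Rayleigh--Taylor (RT) instability. One observes that the interface acquires a visible height, and that no careful preparation of the disturbance is needed for this. The purpose of this article is to prove both facts for two compressible viscous fluids in a horizontally infinite slab, and to compute how long the growth takes. We first formulate the problem. The earlier work and the results are described in Section \ref{s:main}.

\subsection{Model for stratified compressible viscous fluids}

Let $h_-<0<h_+$, $I:=(h_-,h_+)$, $I_-:=(h_-,0)$ and $I_+:=(0,h_+)$. Two fluids fill the slab $\R^2\times I$ and are separated by the surface $\Sigma(t)=\{x_3=d(x_\h,t)\}$, where $x_\h=(x_1,x_2)$. The density $\rho$ and the velocity $v$ satisfy
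\begin{equation}\label{euler}
\begin{cases}
\rho_t+\dv(\rho v)=0&\text{off }\Sigma(t),\\
\rho(v_t+v\cdot\nabla v)+\dv(P(\rho)\mathbb I-\mathbb S(v))=-g\rho\et&\text{off }\Sigma(t),\\
\jump v=0,\quad\jump{P(\rho)\mathbb I-\mathbb S(v)}\nu=\vartheta\ml C\nu&\text{on }\Sigma(t),\\
d_t+v_\h\cdot\nabla_\h d=v_3&\text{on }\Sigma(t),\\
v=0&\text{for }x_3=h_\pm.
\end{cases}
\end{equation}
Here $\mathbb S(v)=\mu\mathbb Dv+(\varsigma-2\mu/3)\dv v\,\mathbb I$ with $\mathbb Dv=\nabla v+\nabla v^\top$, $\nu$ is the upward unit normal, $\ml C$ is twice the mean curvature, and $\jump\cdot$ is the upper trace minus the lower trace. The viscosities $\mu,\varsigma$ and the pressure law $P$ equal $\mu_\pm,\varsigma_\pm,P_\pm$ in the upper and lower fluid. \emph{Throughout the article we assume that}
\begin{enumerate}[(1)]
\item $g>0$, $\vartheta\geqslant0$, $\mu_\pm>0$ and $\varsigma_\pm\geqslant0$ are constants;
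\item $P_\pm\in C^4(0,\infty)$ are positive and strictly increasing;
\item the density profile $\bar\rho(x_3)$ is Lipschitz and bounded away from zero on $I_\pm$, and
\begin{equation}\label{hydro}
(P(\bar\rho))'=-g\bar\rho\ \text{ on }I_\pm,\qquad\jump{P(\bar\rho)}=0,\qquad\jump{\bar\rho}>0.
\end{equation}
\end{enumerate}
Then $(\rho,v,d)=(\bar\rho,0,0)$ is an equilibrium. By \eqref{hydro}, $P'(\bar\rho)$ is bounded away from zero and $\bar\rho$ is $C^4$ on $\overline{I_\pm}$.

\subsection{Reformulation of the model}

We use the Lagrangian formulation of \cite{GT,JJJ}. Let $\Omega_\pm:=\R^2\times I_\pm$, $\Omega:=\Omega_+\cup\Omega_-$ and $\Sigma:=\{y_3=0\}$. For the flow map $\zeta=y+\eta$ put $J:=\det\nabla\zeta$, $\ml A:=(\nabla\zeta)^{-\top}$ and
$$\mathbf n:=\frac{\partial_1\zeta\times\partial_2\zeta}{|\partial_1\zeta\times\partial_2\zeta|},\qquad\ml H:=\sum_{i,j=1}^2\mathsf g^{ij}\,\partial_i\partial_j\eta\cdot\mathbf n,$$
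where $(\mathsf g^{ij})$ is the inverse of $(\partial_i\zeta\cdot\partial_j\zeta)_{i,j\leqslant2}$. A subscript $\ml A$ means that $\partial_i$ is replaced by $\sum_k\ml A_{ik}\partial_k$. With the density $\bar\rho/J$, the system \eqref{euler} becomes the \emph{RT problem}
\begin{equation}\label{RT}
\begin{cases}
\eta_t=u&\text{in }\Omega,\\
\bar\rho J^{-1}u_t+\dv_{\ml A}(P(\bar\rho/J)\mathbb I-\mathbb S_{\ml A}(u))=-g\bar\rho J^{-1}\et&\text{in }\Omega,\\
\jump{P(\bar\rho/J)\mathbb I-\mathbb S_{\ml A}(u)}\mathbf n=\vartheta\ml H\mathbf n,\quad\jump\eta=\jump u=0&\text{on }\Sigma,\\
\eta=u=0&\text{for }y_3=h_\pm.
\end{cases}
\end{equation}

We regard $q:=\vartheta\ml H|_\Sigma$ as a third unknown and write $U=(\eta,u,q)$. Let
\begin{gather*}
\mathbb T:=\mathbb S_{\ml A}(u)-(P(\bar\rho/J)-P(\bar\rho))\mathbb I,\qquad\Upsilon(\eta,u):=\mathbb S(u)+P'(\bar\rho)\bar\rho\dv\eta\,\mathbb I,\\
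\mathbb G(\eta):=g\bar\rho(\et\otimes\eta-\eta_3\mathbb I).
\end{gather*}
The third column of $\mathbb G$ vanishes, so $\dv\mathbb G=g\bar\rho(\dv\eta\,\et-\nabla\eta_3)$. Since $\dv(J\ml A)=0$ and $J\ml A\et=\partial_1\zeta\times\partial_2\zeta$, the momentum equation multiplied by $J$ reads
$$\bar\rho u_t-\dv(\mathbb TJ\ml A)=g\bar\rho(J\ml A\et-\et)=\dv\mathbb G(\eta)+g\bar\rho\,\partial_1\eta\times\partial_2\eta .$$
Let $\ml Q$ be the matrix with rows $\partial_1\zeta$, $\partial_2\zeta$, $\mathbf n$. It is invertible and continuous across $\Sigma$, so the stress condition is equivalent to $\jump{\ml Q\mathbb T\mathbf n}+q\et=0$. Hence \eqref{RT} is the system
\begin{equation}\label{lin}
\begin{cases}
\eta_t=u,\quad\bar\rho u_t-\dv(\Upsilon(\eta,u)+\mathbb G(\eta))=\dv\mathbb F+f&\text{in }\Omega,\\
\jump{\Upsilon(\eta,u)\et}+q\et=\jump B,\quad q=\vartheta(\Delta_\h\eta_3+M)&\text{on }\Sigma,
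\end{cases}
\end{equation}
where $\eta,u$ are continuous across $\Sigma$ and vanish on the walls, and where $\mathbf N:=(\mathbb F,f,B,M)$ is given by
\begin{equation}\label{N}
\mathbf N=\ml N(U):=\big(\mathbb TJ\ml A-\Upsilon,\ g\bar\rho\,\partial_1\eta\times\partial_2\eta,\ \Upsilon\et-\ml Q\mathbb T\mathbf n,\ \ml H-\Delta_\h\eta_3\big).
\end{equation}
The trace of $M$ is taken from $\Omega_+$. If $\vartheta=0$, then $q=0$ and $M$ is omitted. The \emph{linearized RT problem} is \eqref{lin} with $\mathbf N=0$.

\subsection{Relevant progress and main results}\label{s:main}

Guo--Tice \cite{GT} found a growing mode of the linearized problem, with a rate $\lambda(\xi)>0$, for horizontal frequencies $\xi$ in the band
$$\ml O:=\{0<|\xi|<k_{\mm c}\},\qquad k_{\mm c}:=(g\jump{\bar\rho}/\vartheta)^{1/2}\in(0,\infty],$$
and showed that $\Lambda:=\sup_{\ml O}\lambda$ is finite. For horizontally periodic motion, nonlinear instability is due to Jang--Tice--Wang \cite{JTW}. For incompressible fluids see Pr\"uss--Simonett \cite{PS}, Wang--Tice \cite{WT} and Wilke \cite{Wi}.

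The work closest to ours is that of Jiang--Jiang--Jiang \cite{JJJ}, who treated the non-periodic problem \eqref{RT} for $\varsigma_\pm>0$. They take a periodic mode with a rate $c\in(2\Lambda/3,\Lambda]$, cut it off at a distance $n\geqslant\delta^{-2}$, multiply it by $\delta/n$ and add a correction of size $\delta^2$. They prove that the six $L^2$-norms in \eqref{gauge} below reach a small fixed number at a time $c^{-1}\ln(1/\delta)+O(1)$. The shape of these data changes with $\delta$, and at the escape time the growing wave has height $O(1/n)=O(\delta^2)$. Their theorem therefore does not say whether the interface ever reaches a height independent of $\delta$, or whether any fixed localized disturbance grows.

The general theory for continuous spectrum mostly provides special escaping orbits. These may come from the abstract instability theorems surveyed in \cite{GTZ}, from wave packets near the most unstable frequency \cite{Gr,RT,JLL}, or from unstable manifolds, recently constructed for inviscid capillary problems in \cite{SZ,SY}. For reaction-diffusion systems, Smith \cite{Sm} asked whether every direction that meets the unstable spectrum is nonlinearly unstable. He proved this in $L^2$ when the rate of the direction exceeds $\Lambda/p$, where $p$ is the order of the nonlinearity. For the RT problem $p=2$, and we shall remove this restriction.

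We use the following notation.

(1) Basic notation. $\br\xi:=(1+|\xi|^2)^{1/2}$. We write $a\lesssim b$ for $a\leqslant Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants depend on the physical parameters and on the quantities fixed in the statement at hand, but never on $\delta$, $t$ or the cell index $z$ below. We fix $\phi\in C_0^\infty(\R)$ with $\phi=1$ near $0$ and support in $\{|r|<\min(|h_-|,h_+)\}$.

(2) Spaces. $H^j:=H^j(\Omega)$ has the norm $\|\cdot\|_j$, $H_0^1:=H_0^1(\R^2\times I)$, and $|\cdot|_s$ is the norm of $H^s(\Sigma)$. We abbreviate $L^2(0,T;H^j)$ to $L^2H^j$, and so on. With $H^{2,1}:=L^2H^2\cap H^1L^2$, let
\begin{align*}
X&:=(H_0^1\cap H^3)\times(H_0^1\cap H^2)\times H^1(\Sigma),\\
\mathbb X(T)&:=\{U\in C([0,T],X):\ \eta\in H^1H^3,\ u\in L^2H^3\cap H^1H^1,\\
&\hspace{5.2cm}q\in L^2H^{3/2}(\Sigma)\cap H^1H^{1/2}(\Sigma)\},\\
\mathbb Y(T)&:=\{\mathbf N:\ \mathbb F,f,B\in H^{2,1},\ M\in H^1H^1\},
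\end{align*}
each normed by all the norms listed in its definition.

(3) Uniformly local spaces (cf. \cite{Ka}). For $z\in\mathbb Z^2$ let $Q_z:=z+(-1,1)^2$, and let $\chi_z=\chi_0(\cdot-z)\in C_0^\infty(Q_z)$ be a partition of unity. If $\mathsf X$ is one of the three spaces above, $\|\cdot\|_{\mathsf X,z}$ is its norm computed over $y_\h\in Q_z$ only. We put
$$\|\cdot\|_{\mathsf X,\ul}:=\sup_z\|\cdot\|_{\mathsf X,z},\quad\|\cdot\|_{\mathsf X,\en}^2:=\sum_z\|\cdot\|_{\mathsf X,z}^2,\quad\|\cdot\|_{\mathsf X,\mm w}:=\sup_z\br z^{-1}\|\cdot\|_{\mathsf X,z},$$
and we drop $\mathsf X$ from the notation when $\mathsf X=X$. The space $\mathsf X_\ul$ consists of the functions that lie locally in $\mathsf X$ and have finite $\ul$-norm. The finite-energy norm $\|\cdot\|_{\mathsf X,\en}$ is equivalent to the norm of $\mathsf X$.

(4) Measures of instability. We set
\begin{equation}\label{gauge}
\ml G_\en(U):=\min_{\omega=\eta,u}\min\{\|\omega_\h\|_0,\ \|\omega_3\|_0,\ |\omega_3|_0\}.
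\end{equation}
The quantity $\ml G_\ul(U)$ is defined in the same way, with each of the six norms replaced by the supremum over $z$ of the corresponding norm on the cell $y_\h\in Q_z$.

(5) Data and profiles. We call $U\in X_\ul$ \emph{admissible} if $\|\nabla\eta\|_{L^\infty}$ is small and the two interface conditions in \eqref{lin} hold with $\mathbf N=\ml N(U)$. We call $V\in X_\ul$ a \emph{profile} if they hold with $\mathbf N=0$. The profiles form a Banach space $Z_\ul$, and $Z:=Z_\ul\cap X$. A family of admissible data $U_0^\delta$ is \emph{tangent to} $V$ if
$$\|U_0^\delta-\delta V\|_\ul=o(\delta)\quad\text{as }\delta\to0.$$

We shall prove that every profile has tangent families, that small admissible data have a unique local solution in $\mathbb X_\ul$, and that this solution has finite energy if the data do. The solution with datum $U_0^\delta$ is denoted by $U^\delta$. We shall also prove that the linearized problem defines a semigroup $S(t)$ on $Z_\ul$. The \emph{rate} of a profile is
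$$\lambda_V:=\max\Big\{0,\ \limsup_{t\to\infty}t^{-1}\ln\|S(t)V\|_\ul\Big\}\in[0,\Lambda].$$

\begin{thm}\label{t:1}
For each $\sigma\in(0,\Lambda]$ there is $\epsilon_\sigma>0$ such that the following holds for all profiles $V\in Z_\ul$.
\begin{enumerate}[(1)]
\item If $\lambda_V\geqslant\sigma$, then for every family tangent to $V$ and all small $\delta$, the solution of the RT problem exists up to a time $T^\delta$ with
\begin{equation}\label{escape}
\ml G_\ul(U^\delta(T^\delta))\geqslant\epsilon_\sigma,\qquad\limsup_{\delta\to0}\frac{T^\delta}{\ln(1/\delta)}\leqslant\frac1{\lambda_V}.
\end{equation}
\item For some family tangent to $V$ and every $\tau<1/\lambda_V\in(0,\infty]$, the solution exists on $[0,\tau\ln(1/\delta)]$ for small $\delta$, and
\begin{equation}\label{stay}
\sup_{0\leqslant t\leqslant\tau\ln(1/\delta)}\|U^\delta(t)\|_\ul\to0\quad\text{as }\delta\to0.
\end{equation}
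\item If $\tau<1/\Lambda$, then \eqref{stay} holds for every family tangent to $V$.
\end{enumerate}
\end{thm}

Thus all families tangent to $V$ escape within a time $O(\ln(1/\delta))$ if and only if $\lambda_V>0$, and the constant $1/\lambda_V$ is optimal. For localized profiles we can say more.

\begin{thm}\label{t:2}
Let $V$ be a compactly supported profile with $\lambda_V>0$. Then $\lambda_V=\Lambda$. Let $0<p_\en<p_\ul$ be the rational numbers in \eqref{p}, and let $U_0^\delta$ be any admissible data with $\|U_0^\delta-\delta V\|_\en=O(\delta^2)$. Fix either $*=\ul$ and $\epsilon\in(0,\epsilon_\Lambda]$, or $*=\en$ and an arbitrary $\epsilon>0$. Then, as $\delta\to0$,
\begin{equation}\label{sharp}
\inf\{t:\ml G_*(U^\delta(t))\geqslant\epsilon\}=\frac1\Lambda\Big(\ln\frac1\delta+p_*\ln\ln\frac1\delta\Big)+O(1).
\end{equation}
Moreover, every non-zero $d^0\in C_0^\infty(\R^2)$ is the interface displacement $\eta_3|_\Sigma$ of such a profile with zero velocity.
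\end{thm}

The last theorem concerns all data in a fixed neighbourhood of the equilibrium.

\begin{thm}\label{t:3}
There is $\epsilon>0$ such that the admissible data in $X$ whose solution is global and satisfies $\sup_{t\geqslant0}\|U(t)\|_\ul\leqslant\epsilon$ are nowhere dense among the admissible data in $X$.
\end{thm}

\begin{rem}
All our solutions have small $\|\nabla\eta\|_{L^\infty}$. So $\zeta$ is a bi-Lipschitz map of the slab onto itself, and the interface is a graph with $d(\zeta_\h(y_\h,0,t),t)=\eta_3(y_\h,0,t)$. Since $|Q_z|=4$,
$$\ml G_\ul(U(t))/2\leqslant\sup|d(\cdot,t)|\lesssim\|U(t)\|_\ul.$$
Hence \eqref{escape} is a pointwise instability of the interface in \eqref{euler}. The proof of Theorem \ref{t:2} shows that \eqref{sharp} with $*=\ul$ also gives the first time at which $\sup|d|$ reaches $\epsilon/2$. The case $*=\en$ gives the six lower bounds of \cite[Theorem 1.1]{JJJ}, now for a fixed compactly supported profile and for arbitrarily large $\epsilon$.
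\end{rem}

\begin{rem}
By Corollary \ref{c:rate}, for $0\leqslant\beta<\Lambda$ the profiles with $\lambda_V\leqslant\beta$ form a closed subspace of infinite codimension. If the maxima of $\lambda$ are non-degenerate in $|\xi|$ and $V$ excites one of them, then $p_\ul=1/2$ and $p_\en=1/4$. We do not need or prove this non-degeneracy. We also leave open whether $\epsilon_\sigma$ can be chosen independently of $\sigma$, and what happens beyond logarithmic times when $\lambda_V=0$.
\end{rem}

The proof has five steps. In Section \ref{s:lin} we show that the growing modes are analytic in $\xi$, which settles the measurability question raised in \cite{JJJ} and allows us to superpose them. In Section \ref{s:est} we estimate the linearized flow in uniformly local spaces. These spaces are needed even for Theorem \ref{t:2}: since $p_\en<p_\ul$, the $L^2$-norm is already large when the height becomes visible. In Section \ref{s:data} we construct admissible data and the time-one map. Section \ref{s:err} contains the error estimates, and Section \ref{s:esc} the proofs of the theorems.

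We comment on the fourth step, which contains the main new argument. The bootstrap method of \cite{GS,GHS} keeps the solution close to $\delta S(t)V$, and we use it for Theorem \ref{t:2}. It cannot give Theorem \ref{t:1}, because faster modes, seeded by the $o(\delta)$ term or by the nonlinearity, may overtake $\delta S(t)V$. We therefore follow only the growth rate of the norm. The function $\ln\|S(t)V\|_\ul$ is almost convex when its slope is positive, so a rate observed on one time interval persists on the next with a small loss. The losses are summable if the intervals first lengthen and then shorten geometrically. Logarithmic convexity and three-interval arguments go back to Agmon--Nirenberg \cite{AN} and Simon \cite{Si}. Here we have neither a Hilbert norm nor a spectral gap.

\section{Linear instability}\label{s:lin}

\subsection{Growing modes}

A hat denotes the Fourier transform in $y_\h$. For a fixed $\xi$, the symbol $\nabla$ acts on functions of $y_3$ as $(\mm i\xi,\partial_3)$, and
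$$\|v\|_{j,\xi}^2:=\sum_{i\leqslant j}\br\xi^{2(j-i)}\|\partial_3^iv\|^2_{L^2(I_-\cup I_+)}.$$
On $H_0^1(I;\mathbb C^3)$ we define the Hermitian forms
\begin{align*}
\ml J(v,w)&:=\int_I\bar\rho\,v\cdot\overline w,\qquad\ml D(v,w):=\int_I\mathbb S(v):\overline{\nabla w},\\
\ml V(v,w)&:=\int_I\Big(P'(\bar\rho)\bar\rho\dv v\,\overline{\dv w}-g\bar\rho\big(\mm i\xi\cdot v_\h\,\overline{w_3}+v_3\,\overline{\mm i\xi\cdot w_\h}\big)\Big)+\vartheta|\xi|^2v_3(0)\overline{w_3(0)},
\end{align*}
and we write $\ml J(v):=\ml J(v,v)$, etc. The linearized RT problem becomes
\begin{equation}\label{weak}
\ml J(\hat\eta_{tt},v)+\ml D(\hat\eta_t,v)+\ml V(\hat\eta,v)=0\quad\text{for all }v\in H_0^1(I).
\end{equation}

The integrand of $\ml D(v)$ is $\frac\mu2|\mathbb Dv-\frac23\dv v\,\mathbb I|^2+\varsigma|\dv v|^2$. Integration by parts gives $\frac12\int_I|\mathbb Dv-\frac23\dv v\,\mathbb I|^2=\int_I(|\nabla v|^2+\frac13|\dv v|^2)$. So, uniformly in $\xi$ and also for $\varsigma=0$,
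\begin{equation}\label{korn}
\ml D(v)\asymp\|v\|_{1,\xi}^2\gtrsim\br\xi|v(0)|^2.
\end{equation}
Let $\Theta:=g\jump{\bar\rho}-\vartheta|\xi|^2$ and $\ml K(v):=\int_IP'(\bar\rho)\bar\rho\,|\dv v-gv_3/P'(\bar\rho)|^2$. Then
\begin{equation}\label{V}
\ml V(v)\geqslant-g|\xi|\ml J(v),\qquad\ml V(v)=\ml K(v)-\Theta|v_3(0)|^2.
\end{equation}
The inequality is immediate. For the identity, which is from \cite{GT}, expand the square in $\ml K$ and use $g^2\bar\rho/P'(\bar\rho)=-g\bar\rho'$ and $\int_{I_-\cup I_+}(\bar\rho|v_3|^2)'=-\jump{\bar\rho}|v_3(0)|^2$.

\begin{pro}\label{p:mode}
There are real-analytic maps $\lambda:\ml O\to(0,\infty)$ and $w:\ml O\to H_0^1(I)\cap H^3(I_-\cup I_+)$ with the following properties.
\begin{enumerate}[(1)]
\item $w_3|_{y_3=0}=1$, $w_\h\neq0$, $w(-\xi)=\overline{w(\xi)}$, and
\begin{equation}\label{eig}
\lambda^2\ml J(w,v)+\lambda\ml D(w,v)+\ml V(w,v)=0\quad\text{for all }v\in H_0^1(I).
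\end{equation}
\item $\lambda$ is radial and tends to zero as $|\xi|\to0$ and as $|\xi|\to k_{\mm c}$.
\item For $\beta>0$, the form $\beta^2\ml J+\beta\ml D+\ml V$ is non-negative if $|\xi|\geqslant k_{\mm c}$, and also if $\xi\in\ml O$ and $\lambda(\xi)\leqslant\beta$.
\end{enumerate}
\end{pro}
\begin{pf}
For $s>0$ the form $\mathfrak b:=s^2\ml J+s\ml D+\ml K$ is coercive, and it is polynomial in $(s,\xi)$. Hence the solution $r$ of $\mathfrak b(r,v)=\overline{v_3(0)}$, $v\in H_0^1(I)$, is analytic in $(s,\xi)$, and $r_3(0)=\mathfrak b(r)>0$. The function $w:=r/r_3(0)$ is the unique minimizer for
$$\mathfrak m(s,\xi):=\min\{\mathfrak b(v):v_3(0)=1\}=1/r_3(0),$$
and $\mathfrak b(w,v)=\mathfrak m\,\overline{v_3(0)}$. The function $\mathfrak m$ is analytic, it is radial in $\xi$ by rotation invariance, and $\partial_s\mathfrak m=2s\ml J(w)+\ml D(w)>0$. By \eqref{korn}, $\mathfrak m\gtrsim s\br\xi$. For $\xi\neq0$ we have $\mathfrak m\to0$ as $s\to0$. Indeed, once $v_3$ is fixed, $\ml K(v)$ can be made arbitrarily small by taking $\mm i\xi\cdot v_\h$ close to $gv_3/P'(\bar\rho)-v_3'$ in $L^2(I)$.

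For $\xi\in\ml O$ we have $\Theta>0$, so $\mathfrak m(\lambda,\xi)=\Theta$ has exactly one root $\lambda>0$. It is analytic by the implicit function theorem. Take $w=w(\lambda(\xi),\xi)$. Then \eqref{eig} and (3) follow from \eqref{V}, and $w(-\xi)=\overline{w(\xi)}$ by uniqueness. By \eqref{eig},
\begin{equation}\label{neg}
\lambda^2\ml J(w)+\ml V(w)=-\lambda\ml D(w)<0.
\end{equation}
Since $\ml V(v)\geqslant0$ when $v_\h=0$, this gives $w_\h\neq0$. With \eqref{V} it also gives $\lambda^2\leqslant g|\xi|$. Together with $\lambda\lesssim\Theta/\br\xi$, this proves (2).

Finally, on $I_\pm$ the identity \eqref{eig} is a system of ordinary differential equations in which $-w_\h''$ and $-w_3''$ have the positive coefficients $\lambda\mu$ and $\lambda(\varsigma+4\mu/3)+P'(\bar\rho)\bar\rho$. Solving for $w''$ and differentiating once, we see that $w$ is analytic with values in $H^3(I_\pm)$.\hfill$\Box$
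\end{pf}

\subsection{The unstable amplitude}

Let $W(\xi):=(w,\lambda w,-\vartheta|\xi|^2)$. By \eqref{eig}, $e^{\lambda t+\mm i\xi\cdot y_\h}W$ solves the linearized problem. For $V=(\eta,u,q)\in X$ and $\xi\in\ml O$ we define
\begin{equation}\label{amp}
a_V(\xi):=\frac{\ml J(\hat u+\lambda\hat\eta,w)+\ml D(\hat\eta,w)}{2\lambda\ml J(w)+\ml D(w)}=\frac{\lambda\ml J(\hat u,w)-\ml V(\hat\eta,w)}{\lambda(2\lambda\ml J(w)+\ml D(w))}.
\end{equation}
The two expressions agree by \eqref{eig}, and they equal $1$ if $\hat V(\xi)=W(\xi)$. The second part of the next lemma is an index count of Kelvin--Tait--Chetaev type.

\begin{lem}\label{l:amp}
\begin{enumerate}[(1)]
\item Along solutions of \eqref{weak}, $\partial_ta=\lambda a$.
\item If $a_V(\xi)=0$, then $\ml J(\hat u)+\ml V(\hat\eta)\geqslant0$ at $\xi$.
\end{enumerate}
\end{lem}
\begin{pf}
For (1), differentiate the first expression in \eqref{amp}, use \eqref{weak}, and compare with the second.

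For (2), consider the Hermitian form $\ml E(\hat\eta,\hat u):=\ml J(\hat u)+\ml V(\hat\eta)$. By \eqref{V}, it is non-negative when $\hat\eta_3(0)=0$. By \eqref{neg}, it is negative at $Y_0:=(w,-\lambda w)$. The condition $a_V(\xi)=0$ says that $Y:=(\hat\eta,\hat u)$ is $\ml E$-orthogonal to $Y_0$. With $c:=\hat\eta_3(0)$ we get $0\leqslant\ml E(Y-cY_0)=\ml E(Y)+|c|^2\ml E(Y_0)\leqslant\ml E(Y)$.\hfill$\Box$
\end{pf}

By a \emph{symbol} we mean a real radial function $\psi\in C_0^\infty(\ml O)$. We define $\Pi_\psi:X\to Z$ by
$$\widehat{\Pi_\psi V}:=\psi\,a_V\,W.$$
This operator preserves real functions, and $\Pi_\varphi\Pi_\psi=\Pi_{\varphi\psi}$.

\begin{lem}\label{l:mult}
Let $\psi$ be a symbol supported in a fixed compact subset of $\ml O$. Then $\Pi_\psi$ extends to a convolution operator $X_\ul\to Z_\ul$, and for each $N\geqslant3$ and $*\in\{\ul,\en\}$,
\begin{gather}
\|\Pi_\psi V\|_z\lesssim\|\psi\|_{C^N}\sum_{z'}\br{z-z'}^{-N}\|V\|_{z'},\label{kerPi}\\
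\|\Pi_\psi V\|_*\lesssim\|\psi\|_{C^3}\|V\|_*,\qquad\|\Pi_\psi V\|_*\lesssim\ml G_*(\Pi_\psi V).\label{Pi}
\end{gather}
\end{lem}
\begin{pf}
$\Pi_\psi$ is a Fourier multiplier in $y_\h$. Its operator-valued symbol is smooth and compactly supported, and maps $H_0^1(I)\times L^2(I)$ to $H^3(I_\pm)\times H^3(I_\pm)\times\mathbb C$. After $N$ integrations by parts in $\xi$, the kernel and its horizontal derivatives are bounded by $C\|\psi\|_{C^N}\br{y_\h}^{-N}$. This gives \eqref{kerPi} and the first bound in \eqref{Pi}.

Let $Y:=\Pi_\psi V$, and let $Y^{(i)}$ be one of the six components in \eqref{gauge}. By Proposition \ref{p:mode}, the corresponding component $W^{(i)}(\xi)$ is a non-zero element of $L^2(I)$ or of $\mathbb C$. If the symbol $\varphi$ equals $1$ on the given compact set, then
$$\hat Y=\varphi\,W\,(\hat Y^{(i)},W^{(i)})/\|W^{(i)}\|^2.$$
This is again a smooth compactly supported multiplier. So $\|Y\|_*$ is bounded by each of the six norms.\hfill$\Box$
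\end{pf}

\subsection{Compactly supported profiles}

If $V$ has compact support, then $\hat V$ is entire, and so $a_V$ is real-analytic on $\ml O$.

\begin{lem}\label{l:ex}
For each non-zero $d^0\in C_0^\infty(\R^2)$ there is a compactly supported profile $V=(\eta,0,\vartheta\Delta_\h d^0)$ with $\eta_3|_\Sigma=d^0$ and $a_V\not\equiv0$.
\end{lem}
\begin{pf}
Choose $\xi\in\ml O$ with $\hat d^0(\xi)\neq0$. By \eqref{neg} and density, there is $v\in C_0^\infty(I)$ with $v_3(0)=1$ and $\ml V(v)<0$ at $\xi$. The field $\eta:=d^0\,\mm{Re}\,v+|\xi|^{-2}(\xi\cdot\nabla_\h d^0)\,\mm{Im}\,v$ satisfies $\eta_3|_\Sigma=d^0$ and $\hat\eta(\xi)=\hat d^0(\xi)v$. In $\Omega_+$ add to it $c(y_\h)y_3\phi(ny_3)\et$, where $c\in C_0^\infty(\R^2)$ is chosen so that $\jump{P'(\bar\rho)\bar\rho\dv\eta}+\vartheta\Delta_\h d^0=0$. Then $V$ is a profile. The function $c$ does not depend on $n$, and the added term tends to zero in $H^1$ as $n\to\infty$. So $\ml V(\hat\eta(\xi))<0$ for large $n$, and Lemma \ref{l:amp} gives $a_V(\xi)\neq0$.\hfill$\Box$
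\end{pf}

By Proposition \ref{p:mode}, $\lambda$ attains its maximum $\Lambda$ on finitely many circles $|\xi|=k_j$, and
$$\lambda(k)=\Lambda-b_j(k-k_j)^{2m_j}+O(|k-k_j|^{2m_j+1}),\qquad b_j>0,\quad m_j\in\mathbb N.$$
Let $V$ have compact support and $a_V\not\equiv0$. By analyticity along rays, there is a least $\ell_j\geqslant0$ such that $\partial_k^{\ell_j}a_V(k\omega)|_{k=k_j}$ is not identically zero for $\omega\in\mathbb S^1$. Put $\iota_j:=0$ if $\ell_j$ is even and $\iota_j:=1$ if $\ell_j$ is odd, and define
\begin{equation}\label{p}
p_\en:=\min_j\frac{2\ell_j+1}{4m_j},\qquad p_\ul:=\min_j\frac{2\ell_j+2+\iota_j}{4m_j}.
\end{equation}
Let $\psi_j$ be symbols with small disjoint supports such that $\psi_j=1$ near $|\xi|=k_j$, and let $\psi:=\sum_j\psi_j$.

\begin{pro}\label{p:packet}
For such $V$ and $\psi$, for $*\in\{\ul,\en\}$ and for large $t$,
$$\|\Pi_{\psi e^{\lambda t}}V\|_*\asymp t^{-p_*}e^{\Lambda t}.$$
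\end{pro}
\begin{pf}
Let $Y_j:=\Pi_{\psi_je^{\lambda t}}V$. Each $Y_j$ is recovered from $\sum_jY_j$ by a fixed operator $\Pi_\varphi$, so the norm of the sum is comparable to $\max_j\|Y_j\|_*$. The interface displacement $d_j$ of $Y_j$ is given by $\hat d_j=\psi_je^{\lambda t}a_V$. By \eqref{Pi} and the Sobolev embedding, $\|Y_j\|_\en\asymp|d_j|_0$ and $\|Y_j\|_\ul\asymp\sup|d_j|$.

Write $\ell=\ell_j$, $m=m_j$, $h:=t^{-1/(2m)}$ and $k\,a_V(k\omega)=(k-k_j)^\ell\alpha(k,\omega)$. Here $\alpha$ is smooth and $\alpha(k_j,\cdot)\not\equiv0$. Plancherel's theorem and the substitution $k=k_j+hr$ give $|d_j|_0\asymp h^{\ell+1/2}e^{\Lambda t}$. This is the claim for $*=\en$.

For $*=\ul$, we have
\begin{equation}\label{polar}
2\pi d_j(x)=\int\psi_j(k)e^{\lambda(k)t}(k-k_j)^\ell\int_{\mathbb S^1}\alpha(k,\omega)e^{\mm ikx\cdot\omega}\,\mm d\omega\,\mm dk .
\end{equation}
At $k=k_j+hr$, the function $\psi_je^{(\lambda-\Lambda)t}\alpha$ differs from $e^{-b_jr^{2m}}\alpha(k_j,\omega)$ by at most $Ch\br r^{2m+1}e^{-b_jr^{2m}/2}$. Hence, uniformly in $x$,
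\begin{gather*}
2\pi d_j(x)=h^{\ell+1}e^{\Lambda t}(D_h(x)+O(h)),\\
D_h(x):=\int_{\mathbb S^1}\alpha(k_j,\omega)\Gamma(hx\cdot\omega)e^{\mm ik_jx\cdot\omega}\,\mm d\omega,\qquad\Gamma(\tau):=\int_\R r^\ell e^{-b_jr^{2m}+\mm ir\tau}\,\mm dr.
\end{gather*}

If $\ell$ is even, then $\Gamma(0)>0$. The functions $D_h$ are uniformly bounded and converge pointwise to the Fourier transform of a non-zero measure. So $\sup|d_j|\asymp h^{\ell+1}e^{\Lambda t}$.

If $\ell$ is odd, then $\Gamma(0)=0$. For $|x|\leqslant1/h$ the amplitude in $D_h$ has $C^1(\mathbb S^1)$-norm $O(h|x|)$, so Lemma \ref{a:sp} gives $|D_h(x)|\lesssim h|x|\br x^{-1/2}\leqslant h^{1/2}$. For $|x|\geqslant1/h$, the same lemma bounds the inner integral in \eqref{polar} by $Ch^{1/2}$. Thus $\sup|d_j|\lesssim h^{\ell+3/2}e^{\Lambda t}$. For the lower bound, choose $\omega_0$ and $\tau>0$ with $c_+:=\alpha(k_j,\omega_0)\Gamma(\tau)\neq0$, and put $c_-:=\alpha(k_j,-\omega_0)\Gamma(-\tau)$. For $0\leqslant R-\tau/h\leqslant2\pi/k_j$, Lemma \ref{a:sp} gives
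$$D_h(R\omega_0)=\Big(\frac{2\pi}{k_jR}\Big)^{1/2}\big(c_+e^{\mm i(k_jR-\pi/4)}+c_-e^{-\mm i(k_jR-\pi/4)}+o(1)\big).$$
The mean square of the bracket over this range of $R$ tends to $|c_+|^2+|c_-|^2>0$. So $\sup|d_j|\asymp h^{\ell+3/2}e^{\Lambda t}$.\hfill$\Box$
\end{pf}

\section{Uniformly local estimates for the linearized problem}\label{s:est}

We call $(U^0,\mathbf N)$ \emph{compatible} if $U^0$ and $\mathbf N(0)$ satisfy the two interface conditions in \eqref{lin}.

\subsection{The finite-energy estimate}

The datum $M$ has one horizontal derivative less than $B$. We compensate with its time derivative, as in the Lagrangian treatment of surface tension by Solonnikov--Tani \cite{ST}. We also insert a factor $\theta\in\{0,1\}$ in front of $\mathbb G$ in \eqref{lin}, so that gravity can be switched off.

\begin{pro}\label{p:max}
Let $\theta=0$ and $\gamma>0$, or let $\theta=1$ and $\gamma$ be sufficiently large. Let $U^0\in X$ and $\mathbf N\in\mathbb Y(T)$ be compatible. Assume that $T\geqslant1$, or that $U^0=0$ and $\mathbf N(0)=0$. Then \eqref{lin} has a unique solution $U\in\mathbb X(T)$ with $U(0)=U^0$, and, uniformly in $T$,
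\begin{equation}\label{max}
\|e^{-\gamma t}U\|_{\mathbb X(T)}\lesssim\|U^0\|_X+\|e^{-\gamma t}\mathbf N\|_{\mathbb Y(T)}.
\end{equation}
\end{pro}
\begin{pf}
(1) \emph{Uniqueness and reduction to $T=\infty$.} For zero data, test the equation with $u$. The gravity term is at most $C\|\eta\|_0\|u\|_1$, so \eqref{korn} and Gronwall's inequality give $U=0$. Next, reflect $e^{-\gamma t}\mathbf N$ evenly at $t=T$. Cut it off on $[T,T+1]$ if $T\geqslant1$, and extend it by zero beyond $2T$ otherwise. Thus we may assume $T=\infty$.

(2) \emph{Reduction to zero initial values.} Extend $u^0|_{\Omega_\pm}$ to $H^2(\R^3)$ and apply $e^{t(\Delta-1)}$. This gives $v_\pm\in L^2H^3\cap H^1H^1$. For $y^*\in\{h_-,0,h_+\}$, the extension $\hat c(\xi)\mapsto\hat c(\xi)\phi(\br\xi(y_3-y^*))$ is bounded from $H^{j-1/2}(\R^2)$ to $H^j$. Subtract from $v_\pm$ the extensions of their traces at $h_\pm$, and from $v_+$ also the extension of $(v_+-v_-)|_\Sigma$. The result is a function $u^*\in L^2H^3\cap H^1H_0^1$ with $u^*(0)=u^0$. The traces of $u_t^*$ vanish on the walls and equal that of $\dv\nabla v_--v_-$ on $\Sigma$. Put $\eta^*:=\eta^0+\int_0^tu^*$ and $\hat q^*:=e^{-t\br\xi}\hat q^0$.

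The difference $U-(\eta^*,u^*,q^*)$ must solve \eqref{lin} with zero initial values and with $\dv\mathbb F+f$, $\jump B$, $M$ replaced by
\begin{gather*}
\tilde f:=\dv(\mathbb F+\Upsilon(\eta^*,u^*)+\theta\mathbb G(\eta^*))+f-\bar\rho u_t^*,\\
b:=\jump{B-\Upsilon(\eta^*,u^*)\et}-q^*\et,\qquad m:=M|_\Sigma+\Delta_\h\eta_3^*-q^*/\vartheta ,
\end{gather*}
where $m:=0$ if $\vartheta=0$. Compatibility says that $b(0)=0$ and $m(0)=0$. By Lemma \ref{a:tr}, after multiplication by $e^{-\gamma t}$ and extension by zero to $t<0$, the right side of \eqref{max} controls
\begin{equation}\label{red}
\tilde f\text{ in }L^2H^1,\quad\tilde f|_{\partial\Omega_\pm}\text{ in }H^{1/4}L^2,\quad b\text{ in }L^2H^{3/2}\cap H^{3/4}L^2,\quad m\text{ in }H^1H^{1/2}.
\end{equation}

(3) \emph{The transformed problem.} Take the Fourier transform in $y_\h$ and the Laplace transform in $t$, with $\mm{Re}\,s\geqslant\gamma$, and keep the names of the functions. Then $\eta=u/s$, and we must solve
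\begin{equation}\label{res}
\mathfrak a(u,v):=(s\ml J+\ml D+s^{-1}\ml V_\theta)(u,v)=\int_I\tilde f\cdot\overline v-(b-\vartheta m\et)\cdot\overline{v(0)}
\end{equation}
for all $v\in H_0^1(I)$. Here $\ml V_\theta$ is $\ml V$ with its gravity term multiplied by $\theta$. Let $\kappa:=(|s|+\br\xi^2)^{1/2}$ and $\tn v:=\|v'\|_{L^2}+\kappa\|v\|_{L^2}$, so that $|v(0)|\lesssim\kappa^{-1/2}\tn v$. We claim that
\begin{equation}\label{coer}
|\mathfrak a(v,v)|\gtrsim\tn v^2.
\end{equation}
Indeed, $\mm{Re}\,\mathfrak a(v,v)\geqslant\ml D(v)/2$. For $\theta=1$ this uses \eqref{korn}, \eqref{V} and the size of $\gamma$. If $|s|\leqslant\br\xi^2$, then \eqref{coer} follows from \eqref{korn}. If $|s|>\br\xi^2$, then $|s^{-1}\ml V_\theta(v)|\lesssim\ml D(v)$, so that $|s|\ml J(v)\lesssim|\mathfrak a(v,v)|$, and \eqref{coer} follows again. By the Lax--Milgram lemma, \eqref{res} has a unique solution, which is holomorphic in $s$.

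Let $|\tilde f|_\partial$ be the sum of the moduli of $\tilde f$ at the endpoints of $I_\pm$, and put
$$R:=\|\tilde f\|_{1,\xi}+\kappa^{1/2}|\tilde f|_\partial+\kappa^{3/2}|b|+|s|\br\xi^{1/2}|m|.$$
We next prove that
\begin{equation}\label{key}
\kappa^2\|u\|_{1,\xi}\lesssim R.
\end{equation}
By \eqref{coer}, it is enough to find $u^\sharp\in H_0^1(I)$ with $\kappa^2\|u^\sharp\|_{1,\xi}\lesssim R$ and $\kappa^2|\mathfrak a(u-u^\sharp,v)|\lesssim R\tn v$. The term with $b$ in \eqref{res} always has the latter bound.

If $|s|\leqslant\br\xi^2$, take $u^\sharp:=s\br\xi^{-2}m\,\phi(\br\xi y_3)\et$. Then $\|u^\sharp\|_{1,\xi}\lesssim|s|\br\xi^{-3/2}|m|\lesssim\kappa^{-2}R$. The integrals in $\mathfrak a(u^\sharp,v)$ are bounded by $C\|u^\sharp\|_{1,\xi}\tn v$. Its surface tension term cancels the term with $m$ in \eqref{res} up to $\vartheta\br\xi^{-2}m\,\overline{v_3(0)}$, which is acceptable because $|s|\geqslant\gamma$. Finally, $|\int_I\tilde f\cdot\overline v|\lesssim\kappa^{-2}\|\tilde f\|_{1,\xi}\tn v$.

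If $|s|>\br\xi^2$, define $f_1:=\sum_{y^*\in\partial I_\pm}\tilde f(y^*)\phi(\kappa(y_3-y^*))$ on $I_\pm$. Then $\kappa\|f_1\|_{L^2}+\|f_1\|_{1,\xi}\lesssim\kappa^{1/2}|\tilde f|_\partial$. Take $u^\sharp:=(\tilde f-f_1)/(s\bar\rho)$. It vanishes at $h_\pm$ and at $0$, and $\kappa^2\|u^\sharp\|_{1,\xi}\lesssim R$. The term $s\ml J(u^\sharp,v)$ cancels $\int_I(\tilde f-f_1)\cdot\overline v$, and the rest of $\mathfrak a(u^\sharp,v)$ is bounded by $C\|u^\sharp\|_{1,\xi}\tn v$. The terms with $f_1$ and $m$ are bounded by $C(\kappa^{-3/2}|\tilde f|_\partial+\kappa^{-1/2}|m|)\tn v\lesssim\kappa^{-2}R\tn v$. This proves \eqref{key}.

(4) \emph{Conclusion.} On $I_\pm$, \eqref{res} is a system of ordinary differential equations. The coefficients of $-u_\h''$ and $-u_3''$ are $\mu$ and $\varsigma+4\mu/3+P'(\bar\rho)\bar\rho/s$, whose real parts are at least $\mu$. The coefficients of $u'$ and $u$, and their $y_3$-derivatives, are $O(\br\xi)$ and $O(\kappa^2)$ respectively. Solving for $u''$ and differentiating once gives $\|u\|_{3,\xi}\lesssim\|\tilde f\|_{1,\xi}+\kappa^2\|u\|_{1,\xi}$. The function $q:=\vartheta(m-|\xi|^2u_3(0)/s)$ also equals $b_3-\jump{\Upsilon_{33}}$. We use the first formula for $sq$ and the second for $q$, and obtain
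$$\|u\|_{3,\xi}+|s|\|u\|_{1,\xi}+\br\xi^{3/2}|q|+|s|\br\xi^{1/2}|q|\lesssim R,$$
uniformly for $\mm{Re}\,s\geqslant\gamma$. The $L^2$-norm of $R$ in $(\mm{Im}\,s,\xi)$ is bounded by the norms in \eqref{red}. The theorems of Paley--Wiener and Plancherel now give a solution that vanishes for $t<0$. With Lemma \ref{a:tr}(1), this proves \eqref{max}.\hfill$\Box$
\end{pf}

\subsection{Localization}

From now on $\theta=1$, unless stated otherwise.

\begin{pro}\label{p:ul}
There is $c_0>0$ with the following property. Let $U^0\in X_\ul$ and $\mathbf N\in\mathbb Y_\ul(T)$ be compatible. Assume that $T=1$, or that $T<1$, $U^0=0$ and $\mathbf N(0)=0$. Then \eqref{lin} has a unique solution $U\in\mathbb X_\ul(T)$ with $U(0)=U^0$, and, uniformly in $T$,
\begin{equation}\label{ker}
\|U\|_{\mathbb X(T),z}\lesssim\sum_{z'}e^{-c_0|z-z'|}\big(\|U^0\|_{z'}+\|\mathbf N\|_{\mathbb Y(T),z'}\big).
\end{equation}
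\end{pro}
\begin{pf}
For a smooth function $\varpi(y_\h)$ put
$$\Upsilon':=\Upsilon(\varpi\eta,\varpi u)-\varpi\Upsilon(\eta,u),\qquad M':=\varpi\Delta_\h\eta_3-\Delta_\h(\varpi\eta_3).$$
If $U$ solves \eqref{lin}, then $\varpi U$ solves it with the right side
\begin{equation}\label{comm}
\big(\varpi\mathbb F-\Upsilon',\ \varpi f-(\mathbb F+\Upsilon+\mathbb G)\nabla\varpi,\ \varpi B+\Upsilon'\et,\ \varpi M+M'\big).
\end{equation}
Take $\varpi:=e^{-c_0\br{y_\h-z}}$. All its derivatives of positive order are $O(c_0\varpi)$. If $U\in\mathbb X_\ul(T)$, then $\varpi U\in\mathbb X(T)$, and the norm of \eqref{comm} in $\mathbb Y(T)$ is at most $C\|\varpi\mathbf N\|_{\mathbb Y(T)}+Cc_0\|\varpi U\|_{\mathbb X(T)}$. Apply \eqref{max} and absorb the last term by taking $c_0$ small. This proves \eqref{ker}, and hence uniqueness.

For existence, take $\varpi:=\phi(|y_\h|/n)$ and compute $\Upsilon'$ and $M'$ from $U^0$. The data $\varpi U^0$ and $\varpi\mathbf N+(0,0,\Upsilon'\et,M')$ are compatible and have finite energy. Their $\ul$-norms are bounded uniformly in $n$, and they equal $(U^0,\mathbf N)$ on balls that exhaust the plane. By \eqref{ker}, their solutions are bounded in $\mathbb X_\ul(T)$ and converge on every cell.\hfill$\Box$
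\end{pf}

Thus $S(t)$ is defined on $Z_\ul$ and preserves $Z$. Iterating \eqref{ker}, we obtain
\begin{equation}\label{kerS}
\|S(t)V\|_z\lesssim e^{c_1t}\sum_{z'}e^{-c_0|z-z'|/2}\|V\|_{z'}
\end{equation}
for some $c_1>0$.

Cutting off a profile destroys the interface conditions, so we need a way to restore them. Let
$$\ml BU:=\big(\jump{\Upsilon(\eta,u)\et}+q\et,\ q/\vartheta-\Delta_\h\eta_3\big),$$
where the second entry is omitted if $\vartheta=0$. Then $Z_\ul=\ker\ml B$.

\begin{lem}\label{l:R}
The operator $\ml B$ has a linear right inverse $\ml R$ that commutes with translations by $\mathbb Z^2$ and satisfies
$$\|\ml R(b,m)\|_z\lesssim\sum_{|z'-z|\leqslant3}\|(b,m)\|_{H^{1/2}(Q_{z'})}.$$
\end{lem}
\begin{pf}
By means of the partition $\chi_z$, it suffices to treat $(b,m)$ supported in $Q_0$ and to find a preimage supported over $(-2,2)^2$. Let $\chi\in C_0^\infty((-2,2)^2)$ equal $1$ on $Q_0$. Put $r:=\chi(1-\Delta_\h)^{-1}m\in H^{5/2}$ and
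$$q:=\vartheta(m+\Delta_\h r)=\vartheta\big(r+[\Delta_\h,\chi](1-\Delta_\h)^{-1}m\big)\in H^{3/2}.$$
Let $\eta\in H_0^1\cap H^3$ be an extension of $r\et$. Take $u=0$ in $\Omega_-$. In $\Omega_+$, use the trace theorem to choose $u\in H^2$, linearly in the data, with $u=0$ on $\partial\Omega_+$ and
$$\big(\mu\partial_3u_\h,\ (\varsigma+4\mu/3)\partial_3u_3\big)=b-\big(q+\jump{P'(\bar\rho)\bar\rho\dv\eta}\big)\et\quad\text{on }\Sigma.$$
The left side equals $\mathbb S(u)\et$. Both extensions can be cut off in $y_\h$ without changing the prescribed traces.\hfill$\Box$
\end{pf}

The operator $\ml P:=1-\ml R\ml B$ projects $X_\ul$ onto $Z_\ul$, and $X$ onto $Z$.

\subsection{Growth bounds and approximate logarithmic convexity}

\begin{pro}\label{p:split}
For every symbol $\psi$ we have
\begin{equation}\label{commute}
S(t)\Pi_\psi=\Pi_\psi S(t)=\Pi_{\psi e^{\lambda t}}\quad\text{on }Z_\ul.
\end{equation}
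If $0<\beta<\gamma$ and $\psi=1$ on $\{\lambda\geqslant\beta\}$, then for $*\in\{\ul,\en\}$,
\begin{equation}\label{rest}
\|S(t)(1-\Pi_\psi)V\|_*\lesssim e^{\gamma t}\|V\|_*.
\end{equation}
In particular, $\|S(t)V\|_*\lesssim e^{\gamma t}\|V\|_*$ for every $\gamma>\Lambda$.
\end{pro}
\begin{pf}
(1) On $Z$, \eqref{commute} follows from uniqueness and Lemma \ref{l:amp}(1). Let $V\in Z$ and $U(t):=S(t)(1-\Pi_\psi)V$. For $\xi\neq0$ put $s:=0$ if $\xi\in\{\lambda\geqslant\beta\}$, and $s:=\beta$ otherwise. Let $v:=e^{-st}\hat\eta$. By \eqref{weak}, for a.e. $\xi$,
$$\frac{\mm d}{\mm dt}\Big(\ml J(v_t)+(s^2\ml J+s\ml D+\ml V)(v)\Big)+4s\ml J(v_t)+2\ml D(v_t)=0.$$
The differentiated quantity is non-negative. For $s=0$ this follows from Lemma \ref{l:amp}, because the amplitude vanishes at $\xi$ for all $t$. For $s=\beta$ it is Proposition \ref{p:mode}(3). Hence
$$\int_0^\infty\|v_t\|_{L^2}^2\,\mm dt\lesssim\|\hat u(0)\|_{L^2}^2+\|\hat\eta(0)\|_{2,\xi}^2,$$
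and $\|v\|_{L^2}$ grows at most like $\br t^{1/2}$. Integrating in $\xi$, we find $\|e^{-\gamma t}(\eta,u)\|_{L^2(0,\infty;L^2)}\lesssim\|V\|_X$.

Now regard $U$ as a solution with $\theta=0$ and $\mathbf N=(\mathbb G(\eta),0,0,0)$. By \eqref{max}, for all $T\geqslant1$,
$$\|e^{-\gamma t}U\|_{\mathbb X(T)}\lesssim\|V\|_X+\|e^{-\gamma t}\eta\|_{L^2H^2}+\|e^{-\gamma t}u\|_{L^2L^2}.$$
Since $\|\eta\|_2\leqslant\varepsilon\|\eta\|_3+C_\varepsilon\|\eta\|_0$, this proves \eqref{rest} for $*=\en$.

(2) Write $V\in Z_\ul$ as $\sum_{z'}V_{z'}$ with $V_{z'}:=\ml P(\chi_{z'}V)\in Z$. Each piece is supported within a bounded distance of $z'$, and $\|V_{z'}\|_X\lesssim\|V\|_\ul$. By \eqref{kerPi} and \eqref{kerS}, $\Pi_\psi$ and $S(t)$ can be applied term by term. This gives \eqref{commute} on $Z_\ul$.

Let $x:=\|S(t)(1-\Pi_\psi)V_{z'}\|_z/\|V\|_\ul$ and $\beta<\gamma'<\gamma$. By (1), $x\lesssim e^{\gamma't}$. By \eqref{kerPi} and \eqref{kerS}, $x\leqslant C_Ne^{c_1t}\br{z-z'}^{-N}$ for every $N$. The geometric mean of these bounds with weights $1-3/N$ and $3/N$ gives $x\lesssim e^{\gamma t}\br{z-z'}^{-3}$ for large $N$. Summing over $z'$ proves \eqref{rest} for $*=\ul$. For the last assertion, take $\beta>\Lambda$ and $\psi=0$.\hfill$\Box$
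\end{pf}

\begin{cor}\label{c:rate}
With $\sup\emptyset:=0$,
$$\lambda_V=\sup\Big\{\min_{\operatorname{supp}\psi}\lambda:\ \psi\text{ is a symbol and }\Pi_\psi V\neq0\Big\}.$$
If $V\in Z$, then $\lambda_V$ is the essential supremum of $\lambda$ on $\{a_V\neq0\}$.
\end{cor}
\begin{pf}
If $\lambda\geqslant\beta$ on $\operatorname{supp}\psi$, then \eqref{commute} and \eqref{Pi} give
$$\|\Pi_\psi V\|_\ul=\|\Pi_{\psi e^{-\lambda t}}S(t)V\|_\ul\lesssim\br t^3e^{-\beta t}\|S(t)V\|_\ul.$$
So $\lambda_V$ is at least the supremum. If $\beta$ exceeds the supremum, there is $\psi$ with $\psi=1$ on $\{\lambda\geqslant\beta\}$ and $\Pi_\psi V=0$. Then $\lambda_V\leqslant\beta$ by \eqref{rest}.\hfill$\Box$
\end{pf}

The next inequality is our substitute for a spectral gap. What matters is that the loss is only polynomial and is uniform in $\alpha$.

\begin{pro}\label{p:convex}
For each $\gamma>0$ there is $C_\gamma$ such that, for all $\alpha\geqslant\gamma$, $a,b\geqslant0$ and $V\in Z_\ul$,
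\begin{equation}\label{convex}
\|S(a)V\|_\ul\leqslant C_\gamma(1+a+b)^3\big(e^{\alpha a}\|V\|_\ul+e^{-\alpha b}\|S(a+b)V\|_\ul\big).
\end{equation}
\end{pro}
\begin{pf}
Fix $\psi$ for which \eqref{rest} holds. This bounds $S(a)(1-\Pi_\psi)V$ by $Ce^{\alpha a}\|V\|_\ul$. Let $\chi\in C^\infty(\R)$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put $T:=1+a+b$ and $\varphi:=\chi(T(\lambda-\alpha))$. By \eqref{commute},
$$S(a)\Pi_\psi V=\Pi_{\psi\varphi e^{\lambda a}}V+\Pi_{\psi(1-\varphi)e^{-\lambda b}}S(a+b)V.$$
The two symbols have $C^3$-norms $O(T^3e^{\alpha a})$ and $O(T^3e^{-\alpha b})$. Now apply \eqref{Pi}.\hfill$\Box$
\end{pf}

\section{Construction of initial data and solutions for the nonlinear problem}\label{s:data}

Let $\ml N_0(U):=(\jump B,M|_\Sigma)$, with $B$ and $M$ from \eqref{N}. A small $U$ is admissible exactly when $\ml BU=\ml N_0(U)$.

\begin{lem}\label{l:non}
If $U,U'$ are small in $\mathbb X_\ul(1)$, respectively in $X_\ul$, then
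\begin{align*}
\|\ml N(U)-\ml N(U')\|_{\mathbb Y(1),z}&\lesssim\big(\|U\|_{\mathbb X(1),z}+\|U'\|_{\mathbb X(1),z}\big)\|U-U'\|_{\mathbb X(1),z},\\
\|\ml N_0(U)-\ml N_0(U')\|_{H^{1/2}(Q_z)}&\lesssim(\|U\|_z+\|U'\|_z)\|U-U'\|_z.
\end{align*}
\end{lem}
\begin{pf}
We work on $Q_z\times I_\pm$ and put $a:=\nabla\eta$. The components of $\mathbb F$, $f$, $B$ have the form $\Psi(a)\nabla u+\Xi(y_3,a)$, and $M$ has the form $\Psi(a)\nabla^2\eta$. Here each $\Psi$ is analytic with $\Psi(0)=0$, while $\Xi(y_3,0)=0$, $\partial_a\Xi(y_3,0)=0$ and $\partial_a\Xi\in C^3$.

In three dimensions, $H^2\cdot H^j\subset H^j$ for $0\leqslant j\leqslant2$. Hence $H^1H^2$ is a Banach algebra, and its elements multiply $H^{2,1}$ and $H^1H^1$ into themselves. We have $a\in H^1H^2$, $\nabla u\in H^{2,1}$ and $\nabla^2\eta\in H^1H^1$, and $a\mapsto\Psi(a)$ is Lipschitz near $0$ in this algebra. This handles the terms with $\Psi$. Next,
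$$\Xi(y_3,a)-\Xi(y_3,a')=\int_0^1\partial_a\Xi(y_3,a'+r(a-a'))\,\mm dr\,(a-a'),$$
and $\|\partial_a\Xi(y_3,a)\|_{H^{2,1}}\lesssim\|a\|_{H^1H^2}$ by the chain rule. This proves the first estimate. The same argument at a fixed time bounds $B$ and $M$ in $H^1$, and the trace theorem gives the second.\hfill$\Box$
\end{pf}

In the rest of this section, $*$ is any of $\ul$, $\en$, $\mm w$.

\begin{pro}\label{p:chart}
There is a map $\Phi$, defined near $0$ in $Z_\ul$, such that $\Phi(0)=0$, $\Phi(V)$ is admissible, $\ml P\Phi(V)=V$, and
\begin{equation}\label{chart}
\|\Phi(V)-\Phi(V')-(V-V')\|_*\lesssim(\|V\|_\ul+\|V'\|_\ul)\|V-V'\|_*.
\end{equation}
Every admissible $U$ that is small in $X_\ul$ equals $\Phi(\ml PU)$.
\end{pro}
\begin{pf}
The two equations $\ml BU=\ml N_0(U)$ and $\ml PU=V$ are together equivalent to $U=V+\ml R\ml N_0(U)$. By Lemmas \ref{l:R} and \ref{l:non}, the right side is a contraction on a small ball of $X_\ul$. Let $\Phi(V)$ be its fixed point. Subtracting the equations for $V$ and $V'$ and using Lemma \ref{a:abs}, we get first $\|\Phi(V)-\Phi(V')\|_*\lesssim\|V-V'\|_*$ and then \eqref{chart}.\hfill$\Box$
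\end{pf}

In particular, $\|\Phi(\delta V)-\delta V\|_*\lesssim\delta^2\|V\|_\ul\|V\|_*$. So the families in Theorems \ref{t:1} and \ref{t:2} exist.

\begin{pro}\label{p:flow}
There is $r_0>0$ such that, for $V\in Z_\ul$ with $\|V\|_\ul\leqslant r_0$, the RT problem has a unique solution $U\in\mathbb X_\ul(1)$ with $U(0)=\Phi(V)$. It satisfies
\begin{equation}\label{one}
\|U-S(\cdot)V\|_{\mathbb X(1),*}\lesssim\|V\|_\ul\|V\|_*.
\end{equation}
Let $F(V):=\ml PU(1)$ and $E(V):=F(V)-S(1)V$. Then $U(1)=\Phi(F(V))$, the map $F$ commutes with translations by $\mathbb Z^2$, $E(0)=0$, and
\begin{equation}\label{E}
\|E(V)-E(V')\|_*\lesssim(\|V\|_\ul+\|V'\|_\ul)\|V-V'\|_*.
\end{equation}
\end{pro}
\begin{pf}
Consider the set of $U\in\mathbb X_\ul(1)$ with $U(0)=\Phi(V)$ and norm at most $C_0\|V\|_\ul$. For large $C_0$ it is non-empty: lift each $\chi_z\Phi(V)$ as in step (2) of Proposition \ref{p:max}, cut the lift off near $Q_z$, and sum over $z$. For $U$ in this set, the pair $(\Phi(V),\ml N(U))$ is compatible. By Proposition \ref{p:ul} and Lemma \ref{l:non}, solving \eqref{lin} with these data is a contraction of the set if $r_0$ is small.

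For two such solutions, \eqref{ker} and Lemmas \ref{l:non} and \ref{a:abs} give $\|U-U'\|_{\mathbb X(1),*}\lesssim\|V-V'\|_*$. Applying \eqref{ker} and \eqref{chart} to $U-U'-S(\cdot)(V-V')$, we obtain \eqref{E}, and also \eqref{one} when $V'=0$. The state $U(1)$ is small and admissible, so it equals $\Phi(F(V))$.

For uniqueness, let $U'\in\mathbb X_\ul(1)$ be any solution, not assumed small, that agrees with $U$ up to a time $t_0$. On $[t_0,t_0+\tau]$ the difference $\eta-\eta'$ is the integral of $u-u'$. So its norms in $L^\infty H^3$ and $H^1H^2$ are at most $C\tau^{1/2}\|U-U'\|_{\mathbb X,\ul}$ on every cell. In the notation of Lemma \ref{l:non}, write
$$\Psi(a)\nabla u-\Psi(a')\nabla u'=\Psi(a)\nabla(u-u')+(\Psi(a)-\Psi(a'))\nabla u',$$
and split $M$ in the same way. The product estimates used there and $H^1\cdot H^1\subset L^2$ give, on this interval,
$$\|\ml N(U)-\ml N(U')\|_{\mathbb Y,\ul}\leqslant(Cr_0+C'\tau^{1/2})\|U-U'\|_{\mathbb X,\ul},$$
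where only $C'$ depends on $U'$. By the case $T<1$ of \eqref{ker}, $U=U'$ on $[t_0,t_0+\tau]$ for small $\tau$.\hfill$\Box$
\end{pf}

By concatenation, the solution with datum $\Phi(V)$ exists on $[0,n]$ as long as $\|F^jV\|_\ul\leqslant r_0$ for $j<n$. It satisfies $U(n)=\Phi(F^nV)$, and by \eqref{one} it lies in $\mathbb X(n)$ if $V\in Z$.

\section{Error estimates}\label{s:err}

\subsection{Comparison with the linear solution}

The first estimate is the bootstrap argument of \cite{GS,GHS}. Only the $\ul$-norm needs to be small in it.

\begin{lem}\label{l:boot}
There is $c_2>0$ with the following property. Let $*\in\{\ul,\en\}$. Suppose that $\|S(t)V\|_\ul\leqslant A_\ul(t)$ and $\|S(t)V\|_*\leqslant A_*(t)$ on $[0,T]$, where $e^{-3\Lambda t/4}A_\ul$ and $e^{-3\Lambda t/4}A_*$ are non-decreasing and $A_\ul(T)\leqslant c_2$. Then the solution with datum $\Phi(V)$ exists on $[0,T]$, and
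$$\|U(t)-S(t)V\|_*\leqslant CA_\ul(t)A_*(t),$$
where $C$ depends only on the physical parameters.
\end{lem}
\begin{pf}
Let $n\leqslant T$, and assume that $\|F^jV\|_\ul\leqslant2A_\ul(j)$ and $\|F^jV\|_*\leqslant2A_*(j)$ for $j<n$. We have $F^nV-S(n)V=\sum_{j<n}S(n-1-j)E(F^jV)$. By \eqref{E} and Proposition \ref{p:split},
$$\|F^nV-S(n)V\|_*\lesssim\sum_{j<n}e^{5\Lambda(n-j)/4}e^{-3\Lambda(n-j)/2}A_\ul(n)A_*(n)\lesssim A_\ul(n)A_*(n),$$
and likewise with $\ul$ in place of $*$. For small $c_2$ this closes the induction. Non-integer times are covered by \eqref{one}.\hfill$\Box$
\end{pf}

In the rest of this section, $\|\cdot\|$ means $\|\cdot\|_\ul$. Let $C_E$ be a constant with $\|E(V)\|\leqslant C_E\|V\|^2$. Fix $K\geqslant\max(1,\Lambda)$ such that $e^{-K}\leqslant r_0$ and $\|S(1)\|+C_E\leqslant e^K$.

\begin{lem}\label{l:short}
If $n\geqslant1$ and $\|V\|\leqslant e^{-2Kn}$, then $F^jV$ is defined for $j\leqslant n$, and
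$$\|F^jV\|\leqslant e^{Kj}\|V\|,\qquad\|F^jV-S(j)V\|\leqslant\|V\|.$$
\end{lem}
\begin{pf}
The first bound follows by induction, and it keeps the orbit in the ball of radius $e^{-K}$. The errors $e_j:=\|F^jV-S(j)V\|$ satisfy $e_{j+1}\leqslant\|S(1)\|e_j+C_Ee^{2Kj}\|V\|^2$. So $e_j\leqslant e^{2Kj}\|V\|^2\leqslant\|V\|$.\hfill$\Box$
\end{pf}

\subsection{Persistence of the growth rate}

Fix $\sigma\in(0,\Lambda]$. The constants in this subsection depend only on $\sigma$ and the physical parameters.

\begin{lem}\label{l:step}
Let $a,b$ be sufficiently large integers with $a/2\leqslant b\leqslant2a$, and let $\alpha\geqslant\sigma/2$. If $\|V\|\leqslant e^{-2K(a+b)}$ and $\|F^aV\|\geqslant e^{\alpha a}\|V\|$, then
$$\|F^{a+b}V\|\geqslant e^{(\alpha-b^{-1/2})b}\|F^aV\|.$$
\end{lem}
\begin{pf}
Let $x_0,x_1,x_2$ be the norms of $V$, $F^aV$, $F^{a+b}V$. Put $h:=b^{-1/2}/2\leqslant\sigma/4$ and $D:=C_{\sigma/4}(1+a+b)^3\geqslant1$. Apply \eqref{convex} with $\alpha-h$ in place of $\alpha$, and use Lemma \ref{l:short}:
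$$x_1\leqslant x_0+D\big(e^{(\alpha-h)a}x_0+e^{-(\alpha-h)b}(x_2+x_0)\big).$$
Since $x_0\leqslant e^{(\alpha-h)a}x_0\leqslant e^{-ha}x_1$, this gives
$$x_1\leqslant3De^{-ha}x_1+De^{-(\alpha-h)b}x_2.$$
We have $D\lesssim b^3$, $ha\geqslant b^{1/2}/4$ and $hb=b^{1/2}/2$. So $3De^{-ha}\leqslant1/2$ and $2D\leqslant e^{hb}$ for large $b$. Therefore $x_2\geqslant e^{(\alpha-2h)b}x_1$.\hfill$\Box$
\end{pf}

Growth over one long interval now forces escape.

\begin{pro}\label{p:persist}
There are $\epsilon_\sigma>0$, $c_3>0$ and $n_*\in\mathbb N$ with the following property. Suppose that $n_0\geqslant n_*$ is an integer, $\alpha\geqslant3\sigma/4$, and
\begin{equation}\label{seed}
0<\|V\|\leqslant e^{-6Kn_0},\qquad\|F^{n_0}V\|\geqslant e^{\alpha n_0}\|V\|.
\end{equation}
Then there is $N\in\mathbb N$ such that $F^NV$ is defined and
$$\ml G_\ul(\Phi(F^NV))\geqslant\epsilon_\sigma,\qquad\alpha N\leqslant(1+c_3n_0^{-1/2})\ln(1/\|V\|).$$
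\end{pro}
\begin{pf}
(1) \emph{Choice of the intervals.} Put $L_*:=6Kn_*$, $t_0:=0$ and $L_i:=-\ln\|F^{t_i}V\|$. As long as $L_i\geqslant L_*$, define
$$a_i:=\min\{2^in_0,\ \lfloor L_i/(6K)\rfloor\},\qquad t_{i+1}:=t_i+a_i,\qquad\alpha_i:=\alpha-\sum_{j=1}^ia_j^{-1/2}.$$
Then $a_0=n_0$ and $a_i\geqslant n_*$. By Lemma \ref{l:short}, $F^{t_{i+1}}V$ is defined and
\begin{equation}\label{L}
L_{i+1}\geqslant L_i-Ka_i\geqslant5L_i/6.
\end{equation}
We claim that, for large $n_*$ and all these $i$,
\begin{equation}\label{ind}
L_i-L_{i+1}\geqslant\alpha_ia_i,\qquad\alpha-\alpha_i\leqslant C(n_0^{-1/2}+L_i^{-1/2})\leqslant\sigma/4.
\end{equation}
In particular $\alpha_i\geqslant\sigma/2$.

For $i=0$, the claim follows from \eqref{seed}. Suppose that it holds up to $i$, and that $L_{i+1}\geqslant L_*$. Since $5L_i/6\leqslant L_{i+1}\leqslant L_i$, we have $a_i/2\leqslant a_{i+1}\leqslant2a_i$, and hence $2K(a_i+a_{i+1})\leqslant L_i$. Lemma \ref{l:step}, applied to $F^{t_i}V$, gives the first inequality for $i+1$.

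For the second, split the indices $j\leqslant i+1$ into two groups. Those with $a_j=2^jn_0$ contribute at most $4n_0^{-1/2}$ to $\sum a_j^{-1/2}$. For each of the others we have $a_j\geqslant L_j/(12K)$, and if $j\leqslant i$, then
$$L_{j+1}\leqslant L_j-\sigma a_j/2\leqslant\Big(1-\frac\sigma{24K}\Big)L_j.$$
So along these indices the numbers $L_j$ decrease at least geometrically and stay at least $L_{i+1}$. Their contribution is at most $CL_{i+1}^{-1/2}$, where $C$ depends only on $\sigma$ and $K$. This proves \eqref{ind}.

(2) \emph{The time.} Each step lowers $L_i$ by at least $\sigma n_*/2$. So there is a last index $k$ with $L_k\geqslant L_*$. Let $N:=t_{k+1}$. By \eqref{L}, $L_{k+1}>0$. By \eqref{ind}, $a_i\leqslant2(L_i-L_{i+1})/\sigma$, and therefore
\begin{align*}
\alpha N&=\sum_{i\leqslant k}\alpha_ia_i+\sum_{i\leqslant k}(\alpha-\alpha_i)a_i\leqslant L_0+C\sum_{i\leqslant k}(n_0^{-1/2}+L_i^{-1/2})(L_i-L_{i+1})\\
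&\leqslant L_0+C(n_0^{-1/2}L_0+2L_0^{1/2}).
\end{align*}
Since $L_0\geqslant n_0$, this is the stated bound.

(3) \emph{The state at time $N$.} Let $x:=\|F^NV\|$ and $V':=F^{t_k}V$. By the choice of $k$, \eqref{L} and \eqref{ind},
$$e^{-6Kn_*}<x\leqslant e^{-5Kn_*},\qquad\|V'\|\leqslant e^{-\sigma a_k/2}x.$$
Fix a symbol $\psi$ for which \eqref{rest} holds with $\gamma=\sigma/4$, and put $Y:=\Pi_\psi S(a_k)V'$. By \eqref{chart}, Lemma \ref{l:short} and \eqref{rest},
$$\|\Phi(F^NV)-Y\|\lesssim x^2+\|V'\|+e^{\sigma a_k/4}\|V'\|\lesssim e^{-\sigma n_*/4}x.$$
In particular $\|Y\|\geqslant x/2$ for large $n_*$. By \eqref{Pi}, $\ml G_\ul(Y)\geqslant c\|Y\|$, where $c$ is independent of $n_*$. Since $\ml G_\ul$ is Lipschitz on $X_\ul$, we may fix $n_*$ so large that $\ml G_\ul(\Phi(F^NV))\geqslant cx/4$. We take $\epsilon_\sigma:=ce^{-6Kn_*}/4$.\hfill$\Box$
\end{pf}

\section{Existence of escape times}\label{s:esc}

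For a family $U_0^\delta$ we write $V^\delta:=\ml PU_0^\delta$, so that $U_0^\delta=\Phi(V^\delta)$ for small $\delta$.

\subsection{Proof of Theorem \ref{t:1}}

Here again $\|\cdot\|=\|\cdot\|_\ul$.

(1) Let $3\sigma/4\leqslant\alpha<\lambda_V$. There are arbitrarily large integers $n_0$ with $\|S(n_0)V\|>e^{\alpha n_0}\|V\|$. Fix one with $n_0\geqslant n_*$. Since $V^\delta=\delta V+o(\delta)$, \eqref{E} gives $F^{n_0}V^\delta=\delta S(n_0)V+o(\delta)$. So $V^\delta$ satisfies \eqref{seed} for small $\delta$. Let $T^\delta$ be the first integer time at which $\ml G_\ul(U^\delta)\geqslant\epsilon_\sigma$. By Proposition \ref{p:persist} it exists, and
$$\limsup_{\delta\to0}\frac{T^\delta}{\ln(1/\delta)}\leqslant\frac{1+c_3n_0^{-1/2}}\alpha.$$
Letting $n_0\to\infty$ and then $\alpha\to\lambda_V$ gives \eqref{escape}.

(2) We use the Lyapunov--Perron method on a finite interval. Fix $\beta>\lambda_V$, so that $\|S(t)V\|\leqslant C_0e^{\beta t}$. Let $\psi$ be a symbol that is supported in $\{\lambda\geqslant4\beta/3\}$ and equals $1$ on $\{\lambda\geqslant3\beta/2\}$. By \eqref{rest} and \eqref{Pi}, the operator norms satisfy
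$$\|S(t)(1-\Pi_\psi)\|\lesssim e^{7\beta t/4},\qquad\|\Pi_{\psi e^{-\lambda t}}\|\lesssim e^{-5\beta t/4}.$$
Put $\varepsilon:=1/\ln(1/\delta)$, and let $N$ be the largest integer with $\delta e^{\beta N}\leqslant\varepsilon$. For $0\leqslant n\leqslant N$ consider the equations
\begin{equation}\label{LP}
V_n=\delta S(n)V+\sum_{j=0}^{n-1}S(n-1-j)(1-\Pi_\psi)E(V_j)-\sum_{j=n}^{N-1}\Pi_{\psi e^{\lambda(n-1-j)}}E(V_j)
\end{equation}
on the ball $\max_ne^{-\beta n}\|V_n\|\leqslant2C_0\delta$. There $\|E(V_j)\|\lesssim\delta^2e^{2\beta j}\leqslant\varepsilon\delta e^{\beta j}$. The first of these bounds shows that the first sum is $O(\delta^2e^{2\beta n})$. The second shows that the second sum is $O(\varepsilon\delta e^{\beta n})$. So both are $O(\varepsilon\delta e^{\beta n})$. By \eqref{E}, the same computation gives a Lipschitz constant $O(\varepsilon)$. Hence \eqref{LP} has a solution in the ball for small $\delta$.

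By \eqref{commute}, this solution satisfies $V_{n+1}=F(V_n)$. Moreover $\|V_0-\delta V\|\lesssim\varepsilon\delta$, $\max_n\|V_n\|\lesssim\varepsilon$ and $N/\ln(1/\delta)\to1/\beta$. By \eqref{chart} and \eqref{one}, the data $\Phi(V_0)$ are tangent to $V$ and satisfy \eqref{stay} for $\tau<1/\beta$.

Now take $\beta_i\downarrow\lambda_V$. Choose $\delta_i\downarrow0$ so that, for $\delta\leqslant\delta_i$, the solution constructed with $\beta_i$ starts within $\delta/i$ of $\delta V$ and has norm at most $1/i$ up to the time $(1-1/i)\beta_i^{-1}\ln(1/\delta)$. Using this solution for $\delta\in(\delta_{i+1},\delta_i]$ gives the required family.

(3) Choose $\gamma\in(\Lambda,1/\tau)$ and apply Lemma \ref{l:boot} to $V^\delta$, with $A_\ul(t)=C\delta e^{\gamma t}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{t:2}}

By Corollary \ref{c:rate}, $\lambda_V>0$ means that $a_V\not\equiv0$. Since $a_V$ is analytic on the connected set $\ml O$, it is then non-zero a.e., and $\lambda_V=\Lambda$. The last assertion of the theorem follows from Lemma \ref{l:ex}. It remains to prove \eqref{sharp}.

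Let $A_*(t):=(t+4p_\ul/\Lambda)^{-p_*}e^{\Lambda t}$, so that $e^{-3\Lambda t/4}A_*$ is non-decreasing. The symbol $\psi$ of Proposition \ref{p:packet} equals $1$ on $\{\lambda\geqslant\beta\}$ for some $\beta<\Lambda$. That proposition, \eqref{rest} and \eqref{Pi} therefore give a time $t_1$ such that
$$\|S(t)V\|_*\lesssim A_*(t)\ \text{ for }t\geqslant0,\qquad\ml G_*(S(t)V)\gtrsim A_*(t)\ \text{ for }t\geqslant t_1.$$
Also $\|S(t)(V^\delta-\delta V)\|_*\lesssim\delta^2e^{5\Lambda t/4}\lesssim\delta^2A_\ul(t)A_*(t)$. Apply Lemma \ref{l:boot} to $V^\delta$ with the bounds $C\delta A_*$. We obtain $c_4>0$ such that, as long as $\delta A_\ul(t)\leqslant c_4$, the solution exists and
$$\|U^\delta(t)-\delta S(t)V\|_*\lesssim\delta^2A_\ul(t)A_*(t).$$
After decreasing $c_4$, we have in this range
\begin{equation}\label{two}
\|U^\delta(t)\|_*\lesssim\delta A_*(t),\qquad\ml G_*(U^\delta(t))\gtrsim\delta A_*(t)\ \text{ if }t\geqslant t_1.
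\end{equation}
For each fixed $c>0$, the root of $\delta A_*(t)=c$ is given by the right side of \eqref{sharp}.

Let $*=\en$. At such a root, $\delta A_\ul(t)=O((\ln(1/\delta))^{p_\en-p_\ul})\to0$. So \eqref{two} is valid up to that time, however large $c$ is. This proves \eqref{sharp} for every $\epsilon>0$.

Let $*=\ul$. The first estimate in \eqref{two} gives the lower bound on the escape time. For the upper bound we must pass from the level $c_4$, which depends on the data, to the level $\epsilon_\Lambda$. By \eqref{two} and \eqref{chart}, $\|F^nV^\delta\|_\ul\asymp\delta A_\ul(n)$ for $n\geqslant t_1$ in the above range. Hence we can fix $n_0\geqslant n_*$ such that
$$\|F^{n+n_0}V^\delta\|_\ul\geqslant e^{3\Lambda n_0/4}\|F^nV^\delta\|_\ul$$
whenever $n$ is large and $\delta A_\ul(n+n_0)\leqslant c_4$. Let $n$ be the largest integer with $\delta A_\ul(n)\leqslant c$, where the constant $c$ is so small that $\delta A_\ul(n+n_0)\leqslant c_4$ and $\|F^nV^\delta\|_\ul\leqslant e^{-6Kn_0}$. Then $F^nV^\delta$ satisfies \eqref{seed} with $\sigma=\Lambda$, and its norm is bounded below independently of $\delta$. By Proposition \ref{p:persist}, $\ml G_\ul(U^\delta)$ reaches $\epsilon_\Lambda$ by the time $n+O(1)$.\hfill$\Box$

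\subsection{Proof of Theorem \ref{t:3}}

Choose $r\in(0,r_0)$ so that $\|V\|_\ul\leqslant r$ implies $\ml G_\ul(\Phi(V))<\epsilon_\Lambda$. Let
$$\ml T:=\{V\in Z:\ \|F^nV\|_\ul\leqslant r\text{ for all }n\geqslant0\}.$$
By Proposition \ref{p:flow}, $\ml T$ is closed in $Z$ and invariant under translations by $\mathbb Z^2$. For small $\epsilon$, the data in the theorem belong to $\Phi(\ml T)$. By Proposition \ref{p:chart}, it suffices to show that $\ml T$ has empty interior in $Z$. We do this by adding a small disturbance far away.

Let $V\in\ml T$, and fix $Y\in Z$ with $\lambda_Y=\Lambda$. For any small $\delta$, the proof of Theorem \ref{t:1}(1) gives an integer $N$ and a cell $z_0$ with $\|F^N(\delta Y)\|_{z_0}>r$. Suppose that $V+\delta Y(\cdot-z)\in\ml T$ for all $z\in\mathbb Z^2$. Then $V^z:=V(\cdot+z)+\delta Y\in\ml T$. Since $V$ has finite energy, $\|V^z-\delta Y\|_{\mm w}\to0$ as $|z|\to\infty$. Applying \eqref{E} with $*=\mm w$ a total of $N$ times, we get $\|F^NV^z-F^N(\delta Y)\|_{z_0}\to0$. This contradicts $\|F^NV^z\|_\ul\leqslant r$. So there is a point outside $\ml T$ at distance $\delta\|Y\|_\en$ from $V$.\hfill$\Box$

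\appendix
\section{Analysis tools}
\renewcommand\thesection{A}

\begin{lem}\label{a:tr}
Traces and extensions (see \cite[Chapters 1 and 4]{LM}). On the time interval $(0,\infty)$ the following maps are bounded.
\begin{enumerate}[(1)]
\item The embedding of $L^2H^{s+r}\cap H^1H^{s-r}$ into the bounded continuous functions with values in $H^s$, for $0<r\leqslant s$, on $\Omega_\pm$ or on $\R^2$.
\item For each boundary plane of $\Omega_\pm$, the trace map from $H^{2,1}$ to $L^2H^{3/2}\cap H^{3/4}L^2$, and the trace of the gradient from $H^{2,1}$ to $H^{1/4}L^2$.
\item For functions of $t$ with values in a Hilbert space, extension by zero to $t<0$ in $H^{1/4}$. The same holds in $H^{3/4}$ and $H^1$ for functions that vanish at $t=0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{a:sp}
Stationary phase on the circle (see \cite[Chapter VIII]{St}). For $\alpha\in C^\infty(\mathbb S^1)$ let $D(x):=\int_{\mathbb S^1}\alpha(\omega)e^{\mm ix\cdot\omega}\,\mm d\omega$. Then $|D(x)|\lesssim\br x^{-1/2}\|\alpha\|_{C^1}$. Moreover, as $R\to\infty$,
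$$D(R\omega_0)=(2\pi/R)^{1/2}\big(\alpha(\omega_0)e^{\mm i(R-\pi/4)}+\alpha(-\omega_0)e^{-\mm i(R-\pi/4)}\big)+O(R^{-3/2}),$$
uniformly for $\omega_0\in\mathbb S^1$ and for $\alpha$ in bounded subsets of $C^\infty(\mathbb S^1)$.
\end{lem}

\begin{lem}\label{a:abs}
Absorption. Let $(Ax)_z:=C\sum_{z'}e^{-c_0|z-z'|}x_{z'}$ for sequences on $\mathbb Z^2$. If $x,y\geqslant0$ are bounded and $x\leqslant A(y+\varepsilon x)$ with $\varepsilon$ sufficiently small, then $\|x\|\lesssim\|y\|$ in each of the norms $\sup_zx_z$, $(\sum_zx_z^2)^{1/2}$ and $\sup_z\br z^{-1}x_z$.
\end{lem}
\begin{pf}
The operator $A$ preserves order and is bounded in the three norms. Since $x$ is bounded, $(\varepsilon A)^nx\to0$. Iteration gives $x\leqslant\sum_{n\geqslant0}(\varepsilon A)^nAy$.\hfill$\Box$
\end{pf}

\end{document}
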